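\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{exmpl}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Point spaces of monomial projective lines: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell and Greenfeld showed that the point modules over a prime monomial algebra with Hilbert series $1/(1-t)^2$ form a projective line and a Cantor set meeting in two points, and that up to isomorphism this proalgebraic variety does not depend on the algebra. We prove both statements directly from the definitions. The proof uses neither the structure theory of Sturmian words nor the topological characterization of the Cantor set, and it gives an explicit isomorphism with a fixed model.
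\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field. A point $[\alpha:\beta]$ of the projective line determines a graded module
\[
F[x,y]/\langle \beta x-\alpha y\rangle
\]
which is generated in degree $0$ and is one-dimensional in every non-negative degree. Over any graded algebra $A$, modules with these two properties are called \textit{point modules}. Since the work of Artin, Tate and Van den Bergh \cite{ATV} they have served as the points of noncommutative projective geometry; see \cite{Rogalski} for an introduction. Their truncations form a tower of projective varieties $\cP_n(A)$, and the modules themselves are parametrized by the proalgebraic variety $\cP(A)=\varprojlim \cP_n(A)$.

Bell and Greenfeld \cite{BG} studied $\cP(A)$ for algebras defined by monomial relations. They call a prime monomial algebra a \textit{monomial $\PP^1$} if it has the same Hilbert series as $F[x,y]$. Such an algebra has two generators $x,y$, which we identify with the points $[1:0],[0:1]$ of $\PP^1$. Its subshift $X\subseteq\{x,y\}^{\NN}$ and its point space $\cP(A)$ then both lie in $(\PP^1)^{\NN}$. The aim of this note is a short proof of their description of $\cP(A)$ \cite[Theorems 1.2 and 10.4]{BG}, in the following explicit form.

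\begin{thm}[{Theorem \ref{main}}]
Let $A$ be a prime monomial algebra with $H_A(t)=1/(1-t)^2$. Then $X$ is a Cantor set, and for some infinite word $c$,
\[
\cP(A)=\left(\PP^1\times\{c\}\right)\cup X,
\]
where the line meets $X$ in exactly two points. Moreover, there is an isomorphism of proalgebraic varieties
\[
\cP(A)\cong\left(\PP^1\times\{xxx\cdots\}\right)\cup\{x,y\}^{\NN}.
\]
\end{thm}

The proof in \cite{BG} realizes $A$ as the algebra of a Sturmian word and draws on the Morse--Hedlund theory of such words \cite{MH}. Uniform recurrence is used to produce a line in the first coordinate, and balance to show that it is unique. A realization of the word as a cutting sequence, with estimates on the slope, then excludes lines in later coordinates \cite[Proposition 3.4 and Lemma 10.3]{BG}. The isomorphism comes from Brouwer's characterization of the Cantor set together with the homogeneity of that set.

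We use none of these results. The existence and uniqueness of the line follow at once from the textbook count of left special words \cite[Chapter 2]{Lothaire}. Bell \cite[\S4]{Bell} recently applied this count to point spaces, in order to bound and enumerate their components for subshifts of linear complexity, and our uniqueness step is a special case of his argument. Counting cannot exclude lines in later coordinates, however (Example \ref{nonprime}). The main simplification here is in that step. A later line would put $xxc$ or $yyc$ in $X$, and a few lines of induction show that primeness forbids this (Lemma \ref{square}). For the isomorphism we use the standard coding of the paths in a perfect tree by the turns they take, with the turns labelled so that the line lands in a fixed position.

Section \ref{sec:background} sets up notation and proves the two standard facts that we need. The theorem is proved in Section \ref{sec:lines}. References are given for attribution only, and no proof depends on them.

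\textit{Conventions.} We put $\NN=\{0,1,2,\dots\}$, and all modules are right modules. The field $F$ is arbitrary. Varieties are reduced, and their points may be taken in any field $K\supseteq F$. This replaces $A$ by $A\otimes_F K$, which has the same non-zero words, so it affects none of the arguments.

\section{Monomial algebras, subshifts and point modules}\label{sec:background}

\subsection{Words in prime monomial algebras}

Let $A=F\langle x,y\rangle/I$, where $I$ is generated by words of length at least $2$. The words which are non-zero in $A$, including the empty word, form a basis $\cL$ of $A$. Every factor (consecutive subword) of a word in $\cL$ is in $\cL$. We write $\cL_n$ for the set of words of length $n$ in $\cL$, so that $H_A(t)=\sum_n |\cL_n|t^n$.

The \textit{subshift} of $A$ is the set $X\subseteq\{x,y\}^{\NN}$ of infinite words all of whose finite prefixes are in $\cL$. It is closed under deleting the first letter.

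\begin{lem}\label{prime}
Suppose that $A$ is prime, and let $\{a,b\}=\{x,y\}$.
\begin{enumerate}
\item For all $u,v\in\cL$ there is a word $w$ with $uwv\in\cL$. In particular, every word of $\cL$ extends in $\cL$ by a letter on either side.
\item If $a^k\in\cL$ then $ba^k,a^kb\in\cL$. Also, $ba^mb\in\cL$ for some $m\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $uAv\neq0$ and $A$ is spanned by words. It gives words in $\cL$ of the forms $bwa^k$, $a^kw'b$ and $bw''b$. For (2), look at the last $b$ in the first word, the first $b$ in the second, and two successive occurrences of $b$ in the third.
\end{proof}

\subsection{Coordinates on point modules}

Let $M=\bigoplus_{i\geq 0} Fe_i$ be a graded $F\langle x,y\rangle$-module with $\deg e_i=i$. Its structure is given by arbitrary scalars $\lambda_i(x),\lambda_i(y)$, through
\[
e_i\cdot a=\lambda_i(a)e_{i+1}\qquad(a\in\{x,y\}).
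\]
It is generated by $e_0$ exactly when all the \textit{supports} $C_i=\{a\mid\lambda_i(a)\neq0\}$ are non-empty. Rescaling the $e_i$ multiplies the pairs $(\lambda_i(x),\lambda_i(y))$ by independent non-zero scalars. So the isomorphism classes\footnote{It does not matter whether isomorphisms are required to be graded. Any isomorphism of point modules respects the filtrations $M_{\geq n}=M\cdot\langle x,y\rangle^n$, and so induces a graded isomorphism on passing to the associated graded modules.} of point $F\langle x,y\rangle$-modules correspond to the sequences
\[
\lambda=(\lambda_0,\lambda_1,\dots)\in(\PP^1)^{\NN},\qquad \lambda_i=[\lambda_i(x):\lambda_i(y)].
\]
Under the identification $x=[1:0]$, $y=[0:1]$, the infinite words are the sequences whose supports are all singletons. Let $\cP(A)$ be the set of sequences which define $A$-modules. The following criterion is \cite[Theorem 3.3]{BG}.

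\begin{prop}\label{support}
A sequence $\lambda$ lies in $\cP(A)$ if and only if $C_0\times C_1\times\cdots\subseteq X$.
\end{prop}

\begin{proof}
We have $e_i\cdot a_0\cdots a_k=\lambda_i(a_0)\cdots\lambda_{i+k}(a_k)e_{i+k+1}$. Thus the words which do not annihilate $M$ are exactly the factors of elements of $C_0\times C_1\times\cdots$, and $MI=0$ if and only if all of these are in $\cL$.
\end{proof}

As in \cite[\S6]{BG}, we let $\cP_n(A)\subseteq(\PP^1)^{n+1}$ be the projection of $\cP(A)$ to its first $n+1$ coordinates. This tower makes $\cP(A)$ a proalgebraic variety. Finite sets of closed points are discrete, so the limit of the Zariski topologies induces the product topology on $X$.

A \textit{morphism} from a tower $(V_n)$ to a tower $(W_n)$ is a family of morphisms $V_{g(n)}\to W_n$, with $g$ non-decreasing, which commute with the projections. Two morphisms are mutually inverse if their composites in both orders consist of projections.

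\section{Monomial projective lines}\label{sec:lines}

Let $A$ be a monomial $\PP^1$. Since $\dim_F A_1=2$, discarding the generators which vanish in $A$ puts us in the setting of Section \ref{sec:background}. We shall use only Lemma \ref{prime} and the equalities
\[
|\cL_n|=n+1\qquad(n\geq0).
\]

\subsection{Special words and splitting words}

Call a word $u$ \textit{left special} if $xu,yu\in\cL$, and \textit{splitting} if $ux,uy\in\cL$. The next three statements are familiar properties of Sturmian words; compare \cite[Chapter 2]{Lothaire} and \cite[\S5.1]{BDPRR}. What matters here is that each has a direct proof.

\begin{lem}\label{special}
The left special words are the prefixes of a single infinite word $c$. Consequently, an infinite word $z$ satisfies $xz,yz\in X$ if and only if $z=c$.
\end{lem}

\begin{proof}
By Lemma \ref{prime}(1), deleting the first letter maps the $n+2$ words of $\cL_{n+1}$ onto the $n+1$ words of $\cL_n$. Exactly one fibre therefore has two elements, that is, there is exactly one left special word of length $n$. A prefix of a left special word is left special, so each of these words is a prefix of the next.
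\end{proof}

\begin{lem}\label{square}
Neither $xxc$ nor $yyc$ belongs to $X$.
\end{lem}

\begin{proof}
Suppose that $aac\in X$, where $\{a,b\}=\{x,y\}$. If $c$ begins with $a^k$ for some $k\geq0$, then $a^{k+2}\in\cL$, and $ba^{k+1}\in\cL$ by Lemma \ref{prime}(2). Hence $a^{k+1}$ is left special, so $c$ begins with $a^{k+1}$. By induction $c=aaa\cdots$, and all powers of $a$ are in $\cL$.

Now Lemma \ref{prime}(2) gives some $m$ with $ba^mb\in\cL$, and also gives $a^{m+1}b\in\cL$. Thus $a^mb$ is left special. But it is not a prefix of $c$, a contradiction.
\end{proof}

The last lemma is proved by the usual periodicity argument; compare \cite[Lemma 2.4]{BG}.

\begin{lem}\label{split}
Every $z\in X$ has infinitely many splitting prefixes.
\end{lem}

\begin{proof}
Otherwise, let $u$ be a non-empty prefix of $z$ longer than all the splitting ones. Then every word of $\cL$ which begins with $u$ is a prefix of $z$. By Lemma \ref{prime}(1), every word of $\cL$ is therefore a factor of $z$, and $z$ has a prefix $uwu$. Write $z=uwz'$. Since $z'\in X$ begins with $u$, we get $z'=z$. Hence $z$ has period $|uw|$, and $n+1=|\cL_n|\leq|uw|$ for all $n$, which is absurd.
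\end{proof}

\subsection{The geometry of the point space}

Write $x^\infty=xxx\cdots$, and let
\[
\cE=\left(\PP^1\times\{x^\infty\}\right)\cup\{x,y\}^{\NN}
\]
be the proalgebraic variety with truncations $\cE_n=(\PP^1\times\{x^n\})\cup\{x,y\}^{n+1}$.

\begin{thm}\label{main}
Let $A$ be a monomial $\PP^1$, with $X$ and $c$ as above.
\begin{enumerate}
\item $\cP(A)=(\PP^1\times\{c\})\cup X$, and $(\PP^1\times\{c\})\cap X=\{xc,yc\}$.
\item $X$ is homeomorphic to the Cantor set $\{x,y\}^{\NN}$.
\item $\cP(A)\cong\cE$ as proalgebraic varieties. Hence $\cP(A)\cong\cP(B)$ for any other monomial $\PP^1$, $B$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Proposition \ref{support} and Lemma \ref{special}, $\cP(A)$ contains both $X$ and $\PP^1\times\{c\}$. The only words on this line are $xc$ and $yc$, and both are in $X$.

Conversely, let $\lambda\in\cP(A)\setminus X$. By Proposition \ref{support}, $C_j\times C_{j+1}\times\cdots\subseteq X$ for every $j$, and $C_i=\{x,y\}$ for some $i$. Lemma \ref{special} then gives
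\[
C_{i+1}\times C_{i+2}\times\cdots=\{c\}.
\]
If $i>0$, any letter $a\in C_{i-1}$ also lies in $C_i$, so $aac\in X$, contrary to Lemma \ref{square}. Therefore $i=0$ and $\lambda\in\PP^1\times\{c\}$.

\smallskip

(2) View $\cL$ as a tree, rooted at the empty word, with edges $u\to ua$. It has no leaves, and $X$ is its set of infinite paths from the root. At each splitting vertex, label one outgoing edge $x$ and the other $y$, subject to two rules:
\begin{itemize}
\item at the root, the edge leading to the letter $a$ has label $a$;
\item at any other splitting vertex on the path $xc$ or $yc$, the edge which continues that path has label $x$.
\end{itemize}
The two paths share only the root, so the rules are consistent. For $z\in X$ let $h(z)$ be the sequence of labels met along $z$, which is infinite by Lemma \ref{split}. Then
\begin{equation}\label{ends}
h(xc)=xx^\infty,\qquad h(yc)=yx^\infty.
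\end{equation}
The map $h\colon X\to\{x,y\}^{\NN}$ is a bijection. Its inverse walks from the root, following the next label at a splitting vertex and the only outgoing edge elsewhere.

Each of the $2^{n+1}$ strings of $n+1$ labels is used up after finitely many steps of this walk; let $g(n)+1$ be the largest number of steps required. Then $g$ is non-decreasing. Since also each step uses at most one label, we have:
\begin{itemize}
\item[$(*)$] the first $g(n)+1$ coordinates of $z$ determine the first $n+1$ coordinates of $h(z)$, which in turn determine the first $n+1$ coordinates of $z$.
\end{itemize}
In particular, $h$ is a homeomorphism.

\smallskip

(3) By (1) and \eqref{ends}, setting $h(p,c)=(p,x^\infty)$ for $p\in\PP^1$ extends $h$ to a bijection $\cP(A)\to\cE$. Property $(*)$ persists, because in either space a point which is not a word is the only point with its first coordinate. So $h$ and $h^{-1}$ induce maps
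\[
\cP_{g(n)}(A)\longrightarrow\cE_n,\qquad \cE_n\longrightarrow\cP_n(A).
\]
Each of these varieties is a disjoint union of one projective line and finitely many $F$-rational points. The maps send words to words, and on the line they are the identity in the first coordinate and constant in the others. Hence they are morphisms. As they are truncations of mutually inverse bijections, they commute with the projections and their composites are projections. Thus $\cP(A)\cong\cE$.
\end{proof}

\begin{exmpl}\label{nonprime}
Consider the non-prime algebra $F\langle x,y\rangle/\langle xy\rangle$ from \cite[\S6.4]{BG}. Its non-zero words are the $y^ix^j$. There are $n+1$ of them of length $n$, and each extends on both sides, so Lemma \ref{special} still holds, with $c=x^\infty$. However, Lemma \ref{square} fails, and by Proposition \ref{support} the point space contains the line $\{y^i\}\times\PP^1\times\{x^\infty\}$ for every $i\geq0$.
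\end{exmpl}

\end{document}
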